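\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dent}{dent}
\DeclareMathOperator{\diam}{diam}
\newcommand{\F}{\mathcal{F}(M)}
\newcommand{\eps}{\varepsilon}

\title[Daugavet- and $\Delta$-points: short proofs]{Short proofs of Veeorg's
characterizations of Daugavet- and delta-points in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Veeorg proved that, over an arbitrary metric space, the Daugavet-points of the
Lipschitz-free space are the unit vectors at distance $2$ from all denting
points of the unit ball, and she gave an equivalent condition in terms of
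approximate segments. We give a short self-contained proof of the full theorem.
It uses a nearly shortest molecule in a slice, one explicit Lipschitz function
and Cantor's intersection theorem. We also give a short proof of her
characterization of the $\Delta$-points that are convex combinations of
molecules.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space with closed unit ball $B_X$ and unit sphere
$S_X$. A \emph{slice} is a nonempty set of the form
$$\{f>a\}:=\{y\in B_X\colon f(y)>a\},\qquad f\in X^*,\ a\in\mathbb{R}.$$
Following \cite{AHLP}, an element $x\in S_X$ is called
\begin{enumerate}
\item a \emph{Daugavet-point} if $\sup_{y\in S}\|x-y\|=2$ for all slices $S$;
\item a \emph{$\Delta$-point} if $\sup_{y\in S}\|x-y\|=2$ for all slices $S$
that contain $x$.
\end{enumerate}
A point of $B_X$ that lies in slices of arbitrarily small diameter is a
\emph{denting point}, and $\dent(B_X)$ is the set of such points.

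In what follows $(M,d)$ is a metric space, not necessarily complete, with a base
point $0$. The space $\Lip_0(M)$ consists of the real Lipschitz functions on $M$
that vanish at $0$, normed by the Lipschitz constant. The \emph{Lipschitz-free
space} $\F$ is the closed subspace of $\Lip_0(M)^*$ spanned by the evaluations
$\delta_p$, $p\in M$. Its \emph{molecules} are the unit vectors
$$m_{pq}:=\frac{\delta_p-\delta_q}{d(p,q)},\qquad p\neq q.$$
We take two standard facts about $\F$ for granted (see \cite{Weaver}): its dual
is $\Lip_0(M)$, and $B_{\F}$ is the closed convex hull of the molecules. In
particular, each slice contains a molecule.

Extending results of Jung and Rueda Zoca \cite[Theorems~3.2 and~4.7]{JRZ},
Veeorg obtained two characterizations.
\begin{itemize}
\item The Daugavet-points of $\F$ are the unit vectors at distance $2$ from all
denting points, and they can also be described by approximate segments
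\cite[Theorem~2.1]{V1}.
\item A norm one convex combination of molecules is a $\Delta$-point exactly
when each slice containing it also contains molecules $m_{pq}$ with $d(p,q)$
arbitrarily small \cite[Theorem~4.4]{V1}.
\end{itemize}
The first theorem is our main subject. Its proof in \cite{V1} rests on two
constructions. One, spread over three lemmas, builds four interdependent
sequences in order to find a pair of points in the completion of $M$. The
molecule of this pair is then recognized as denting by the metric criterion
\cite[Theorem~2.6]{GPPR}. The other subdivides a molecule repeatedly and keeps
track of the accumulated errors. The characterization by denting points also
follows quickly from the later result \cite[Proposition~2.7]{V2}, as in
\cite[Section~3.1]{AAL}, but the proof of that proposition uses both
constructions and the criterion again.

In Section~2 we prove the theorem without these constructions and without the
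criterion. The subdivision is replaced by a single choice, that of a nearly
shortest molecule in a slice. The denting point is found in $\F$, as the common
point of nested slices. We never need to know that it is a molecule, so the
completion of $M$ does not enter. Section~3, which is independent of Section~2,
contains a short proof of the second theorem.

Closed balls in $M$ are written $B(p,r)$, and $t^+:=\max\{t,0\}$. A Lipschitz
function $f$ with $f(0)\neq0$ acts on $\F$ as $f-f(0)$. For a slice $S$ of
$B_{\F}$ we put
$$\ell(S):=\inf\{d(p,q)\colon m_{pq}\in S\}.$$
Passing to a smaller slice cannot decrease $\ell$.

We close the introduction with two known facts and their proofs. The identity
$$d(u,v)(m_{uv}-m_{pq})
=(\delta_u-\delta_p)-(\delta_v-\delta_q)+\big(d(p,q)-d(u,v)\big)m_{pq}$$
gives, as in the proof of \cite[Theorem~2.6]{GPPR}, the estimate
\begin{equation}\label{eq:close}
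\|m_{uv}-m_{pq}\|\le 2\,\frac{d(u,p)+d(v,q)}{d(u,v)}.
\end{equation}

\begin{lem}[cf. {\cite[Theorem~2.6]{JRZ}}]\label{lem:short}
If $\mu\in S_{\F}$ and $S$ is a slice with $\ell(S)=0$, then
$\sup_{\nu\in S}\|\mu-\nu\|=2$.
\end{lem}

\begin{proof}
Take $m_{u_nv_n}\in S$ with $t_n:=d(u_n,v_n)\to0$, and $f\in S_{\Lip_0(M)}$
with $f(\mu)=1$. The functions
$$f_n(p):=\max\{f(p),\,f(u_n)+t_n-d(v_n,p)\}$$
are $1$-Lipschitz, with $f_n(u_n)=f(u_n)$ and $f_n(v_n)=f(u_n)+t_n$. Thus
$f_n(m_{u_nv_n})=-1$. Since $f\le f_n\le f+2t_n$, they converge to $f$ at every
finite linear combination of evaluations and so, being bounded in norm, at
every element of $\F$. Hence $\|\mu-m_{u_nv_n}\|\ge f_n(\mu)+1\to2$.
\end{proof}

\section{Daugavet-points in Lipschitz-free spaces}

For distinct $u,v\in M$ and $\delta>0$, consider the approximate segment
$$[u,v]_\delta:=\{p\in M\colon d(u,p)+d(p,v)<d(u,v)+\delta\}.$$
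Given $r,s>0$, we say that $(u,v)$ has an \emph{$(r,s)$-gap} if
\begin{equation}\label{eq:gap}
[u,v]_\delta\subseteq B\big(u,rd(u,v)\big)\cup B\big(v,sd(u,v)\big)
\end{equation}
for some $\delta>0$.

\begin{thm}[{\cite[Theorem~2.1]{V1}}]\label{thm:main}
For any metric space $M$ and any $\mu\in S_{\F}$, the following are equivalent:
\begin{enumerate}[label={(\roman*)}]
\item $\mu$ is a Daugavet-point;
\item $\|\mu-\nu\|=2$ for all $\nu\in\dent(B_{\F})$;
\item $\|\mu-m_{uv}\|\ge2-2r-2s$ whenever $r,s>0$ and $(u,v)$ has an
$(r,s)$-gap.
\end{enumerate}
\end{thm}

The proof has three steps. A slice with $\ell(S)>0$ yields a gap, a gap yields
a small slice, and nested small slices yield a denting point. The first step
splits a molecule at an intermediate point, as in \cite{V1}, but does so only
once.

\begin{lem}\label{lem:gap}
If $S$ is a slice with $\ell(S)>0$ and $\eps>0$, then there is $m_{uv}\in S$
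such that $(u,v)$ has an $(\eps,\eps)$-gap.
\end{lem}

\begin{proof}
After passing to a smaller slice and rescaling its functional, we may assume
that $S=\{f>1\}$. Write $\ell=\ell(S)$. Choose $m_{uv}\in S$ with
$d(u,v)<(1+\eps)\ell$, and then $\delta>0$ with
$$d(u,v)+\delta<\min\{(1+\eps)\ell,\ f(u)-f(v)\}.$$
Let $p\in[u,v]_\delta$. Then $d(u,p)+d(p,v)<f(u)-f(v)$, so
$$f(u)-f(p)>d(u,p)\qquad\text{or}\qquad f(p)-f(v)>d(p,v).$$
In the first case $m_{up}\in S$. Hence $d(u,p)\ge\ell$, and
$$d(p,v)<(1+\eps)\ell-\ell\le\eps d(u,v).$$
In the second case $d(u,p)<\eps d(u,v)$ for the same reason.
\end{proof}

The function in the next proof is an asymmetric version of the one used in
\cite{GPR} to show that complete local metric spaces are length spaces. The
final convexity argument is a form of \cite[Lemma~2.7]{GPPR}.

\begin{lem}\label{lem:slice}
Suppose that $(u,v)$ has an $(r,s)$-gap with $r+s<1$, and let $\eps>0$. Then
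there is a slice $T$ with $\ell(T)>0$ such that
$\|\nu-m_{uv}\|\le2r+2s+\eps$ for all $\nu\in T$.
\end{lem}

\begin{proof}
Write $D=d(u,v)$, and take $\delta$ in \eqref{eq:gap} so small that
$\delta\le(1-r-s)D$. Put $\alpha=(1-s)D$ and $\beta=sD+\delta\le(1-r)D$, and
define
$$g(p):=\big(\alpha-d(u,p)\big)^+,\qquad h(p):=\big(\beta-d(v,p)\big)^+,\qquad
f:=g-h.$$
Then $f(u)-f(v)=\alpha+\beta=D+\delta$, so $\|f\|>1$.

Suppose that $f(m_{pq})>1$, that is,
$$d(p,q)<\big(g(p)-g(q)\big)+\big(h(q)-h(p)\big).$$
Neither bracket exceeds $d(p,q)$, so both are positive. Hence $g(p)>0$,
$h(q)>0$ and
$$d(p,q)<g(p)+h(q)=D+\delta-d(u,p)-d(v,q).$$
By the triangle inequality, $p,q\in[u,v]_\delta$. Moreover, $g(p)>0$ gives
$d(v,p)>D-\alpha=sD$, and $h(q)>0$ gives $d(u,q)>D-\beta\ge rD$. So
\eqref{eq:gap} forces $d(u,p)\le rD$ and $d(v,q)\le sD$. With \eqref{eq:close},
this shows that
\begin{equation}\label{eq:steep}
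f(m_{pq})>1\ \Longrightarrow\
d(p,q)\ge(1-r-s)D\ \text{ and }\ \|m_{pq}-m_{uv}\|\le2r+2s.
\end{equation}

Now every molecule $\nu$ satisfies
\begin{equation}\label{eq:convex}
\|\nu-m_{uv}\|\le2r+2s+2\,\frac{\|f\|-f(\nu)}{\|f\|-1}.
\end{equation}
Indeed, this follows from \eqref{eq:steep} if $f(\nu)>1$, and otherwise the last
term is at least $2$. The solutions of \eqref{eq:convex} form a closed convex
set, so \eqref{eq:convex} holds for all $\nu\in B_{\F}$. By \eqref{eq:steep} and
\eqref{eq:convex}, we can take $T=\{f>a\}$ with $a\in(1,\|f\|)$ close enough to
$\|f\|$.
\end{proof}

The third lemma is equivalent to \cite[Proposition~2.7]{V2}; for compact $M$ it
goes back to \cite[Lemma~3.13]{CGMR}. We obtain it by nesting slices, a
classical device in the theory of dentability (see \cite{Bourgin}).

\begin{lem}\label{lem:dent}
Every slice $S$ with $\ell(S)>0$ contains a denting point of $B_{\F}$.
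\end{lem}

\begin{proof}
Write $S=\{f>a\}$, fix $b\in(a,\|f\|)$, and let $\eps\in(0,1/2)$ satisfy
$5\eps\|f\|<b-a$. By Lemma~\ref{lem:gap} there is $m_{uv}\in\{f>b\}$ such that
$(u,v)$ has an $(\eps,\eps)$-gap. By Lemma~\ref{lem:slice} some slice $T$ lies
within distance $5\eps$ of $m_{uv}$. Then $\overline{T}\subseteq S$,
$\diam T\le10\eps$ and $\ell(T)>0$.

Since $\eps$ can be arbitrarily small, repeating this gives slices
$S=S_0,S_1,S_2,\dots$ with $\overline{S_n}\subseteq S_{n-1}$ and
$\diam S_n\to0$. By Cantor's intersection theorem in the Banach space $\F$,
their closures have a common point. This point lies in every $S_n$, so it is a
denting point and belongs to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps>0$ be arbitrary.

$(i)\Rightarrow(ii)$. We repeat the argument of \cite[Proposition~3.1]{JRZ}. A
denting point $\nu$ lies in a slice $S$ of diameter at most $\eps$, so
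$2=\sup_{\nu'\in S}\|\mu-\nu'\|\le\|\mu-\nu\|+\eps$.

$(ii)\Rightarrow(iii)$. Let $(u,v)$ have an $(r,s)$-gap. There is nothing to
prove unless $r+s<1$. In that case the slice $T$ of Lemma~\ref{lem:slice}
contains a denting point $\nu$ by Lemma~\ref{lem:dent}, and
$$\|\mu-m_{uv}\|\ge\|\mu-\nu\|-\|\nu-m_{uv}\|\ge2-2r-2s-\eps.$$

$(iii)\Rightarrow(i)$. Let $S$ be a slice. If $\ell(S)=0$, apply
Lemma~\ref{lem:short}. If $\ell(S)>0$, then Lemma~\ref{lem:gap} and $(iii)$ give
$m_{uv}\in S$ with $\|\mu-m_{uv}\|\ge2-4\eps$.
\end{proof}

\section{Delta-points in Lipschitz-free spaces}

In terms of $\ell$, the second characterization reads as follows.

\begin{thm}[{\cite[Theorem~4.4]{V1}}]\label{thm:delta}
Let $\mu\in S_{\F}$ be a finite convex combination of molecules. Then $\mu$ is a
$\Delta$-point if and only if $\ell(S)=0$ for every slice $S$ containing $\mu$.
\end{thm}

As in \cite{V1}, we use a function that norms $\mu$ and is steep only along
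approximate segments between finitely many points. The next lemma takes the
place of \cite[Lemma~4.3]{V1}. The extension in its proof is a known one (see
\cite{Oberman}): at each point it minimizes the largest slope to the given
data. The combinatorial construction in \cite[Lemma~4.2]{V1} will not be
needed, and we keep only its final averaging step.

\begin{lem}\label{lem:ext}
Let $N\subseteq M$ be a finite set with at least two points. Every
$1$-Lipschitz $g\colon N\to\mathbb{R}$ has a $1$-Lipschitz extension
$h\colon M\to\mathbb{R}$ such that for all distinct $p,q\in M$ there are
$x,y\in N$ with
\begin{equation}\label{eq:path}
h(m_{pq})\big(d(x,p)+d(p,q)+d(q,y)\big)\le g(x)-g(y).
\end{equation}
\end{lem}

\begin{proof}
For $p\in M$ let
$$\lambda(p):=\max_{x,y\in N,\ x\neq y}\frac{g(x)-g(y)}{d(x,p)+d(y,p)}\ge0.$$
Choose a maximizing pair $(x_p,y_p)$ and put
$$h(p):=g(x_p)-\lambda(p)d(x_p,p)=g(y_p)+\lambda(p)d(y_p,p).$$
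Comparison with the pairs $(x_p,z)$ and $(z,y_p)$ gives
\begin{equation}\label{eq:slope}
|h(p)-g(z)|\le\lambda(p)d(p,z)\qquad(z\in N).
\end{equation}
In particular, $h$ extends $g$. Given $p\neq q$, let $x=x_p$, $y=y_q$ and
$c=\min\{\lambda(p),\lambda(q)\}$. Then
\begin{equation}\label{eq:ends}
g(x)-h(p)\ge c\,d(x,p)\qquad\text{and}\qquad h(q)-g(y)\ge c\,d(q,y).
\end{equation}
By \eqref{eq:slope}, we have $g(x)-h(q)\le c\,d(x,q)$ if $c=\lambda(q)$, and
$h(p)-g(y)\le c\,d(p,y)$ if $c=\lambda(p)$. In both cases \eqref{eq:ends} yields
$h(m_{pq})\le c$. We may therefore replace $c$ by $h(m_{pq})$ in
\eqref{eq:ends}. Adding the resulting inequalities to
$h(p)-h(q)=h(m_{pq})d(p,q)$ proves \eqref{eq:path}. Finally, \eqref{eq:path}
implies $h(m_{pq})\le1$, because $g(x)-g(y)\le d(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
The ``if'' part follows from Lemma~\ref{lem:short}. For the converse, let $\mu$
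be a $\Delta$-point, and let $N$ be the set of endpoints of the molecules in a
finite convex representation of $\mu$. This representation defines $k(\mu)$ for
every $k\colon N\to\mathbb{R}$. Let $G$ be the nonempty convex set of
$1$-Lipschitz functions $k$ on $N$ with $k(\mu)=1$. For each $(x,y)\in N^2$
pick, if possible, a function $k\in G$ with $k(x)-k(y)<d(x,y)$. The average
$g\in G$ of the chosen functions satisfies
\begin{equation}\label{eq:tight}
g(x)-g(y)=d(x,y)\ \Longrightarrow\ k(x)-k(y)=d(x,y)\ \text{ for all }k\in G.
\end{equation}
Let $h$ be the extension of $g$ from Lemma~\ref{lem:ext}.

Let $\mu\in S=\{f>a\}$ and fix $b\in(a,f(\mu))$. For each $n\in\mathbb{N}$ the
slice $\{f+nh>b+n\}$ contains $\mu$, so it contains some $\nu_n$ with
$\|\mu-\nu_n\|>2-(b-a)/n$. Let $k_n\in S_{\Lip_0(M)}$ norm $\mu-\nu_n$. Both
$k_n(\mu)$ and $-k_n(\nu_n)$ exceed $1-(b-a)/n$. Thus $\nu_n$ belongs to
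$\{f+nh-nk_n>a+2n\}$, and this slice contains a molecule $m_n=m_{p_nq_n}$. In
other words,
$$f(m_n)-a>n\big(1-h(m_n)\big)+n\big(1+k_n(m_n)\big).$$
The left side is bounded and both terms on the right are nonnegative. Hence
$m_n\in S$, $h(m_n)\to1$ and $k_n(m_n)\to-1$.

Pass to a subsequence along which $(k_n)$ converges on $N$, necessarily to a
member of $G$, and the points $x,y$ given by Lemma~\ref{lem:ext} for $(p_n,q_n)$
do not depend on $n$. With $L_n:=d(x,p_n)+d(p_n,q_n)+d(q_n,y)$ we have
$$h(m_n)L_n\le g(x)-g(y)\le d(x,y)\le L_n.$$
Therefore $L_n\to d(x,y)=g(x)-g(y)$, and \eqref{eq:tight} gives
$k_n(x)-k_n(y)\to d(x,y)$. For large $n$ we have $k_n(p_n)\le k_n(q_n)$, so
$$k_n(x)-k_n(y)\le d(x,p_n)+d(q_n,y)=L_n-d(p_n,q_n).$$
It follows that $d(p_n,q_n)\to0$, and so $\ell(S)=0$.
\end{proof}

\end{document}
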